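\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{{\rm SL}}

\begin{document}
\title[Conjugacy in semidirect products]{Conjugacy in semidirect products with a free group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Martino and Minasyan that a finitely presented conjugacy separable subgroup of a right angled Artin group can contain a non-(conjugacy separable) subgroup of any prescribed index $m\ge 2$, both groups having solvable conjugacy problem. Our examples are semidirect products, obtained by applying Rips's construction over a free group. The proof needs neither the $1$-$2$-$3$ Theorem nor cyclic subgroup separability of linear groups, and Deligne's theorem is replaced by a commutator computation in $\SL(3,\Z)$.
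\end{abstract}

\maketitle

\section{Introduction}

The information that the finite quotients of a group $G$ retain about it is recorded by the \emph{profinite topology}, in which the finite index normal subgroups form a base of neighbourhoods of the identity. Closed subsets are called \emph{separable}. The group $G$ is \emph{residually finite} if $\{1\}$ is separable, and \emph{conjugacy separable} if all its conjugacy classes are. For finitely presented groups, these properties imply solvability of the word problem and of the conjugacy problem respectively, as A.~Mal'cev \cite{Mal} showed.

Conjugacy behaves badly under passage to subgroups of finite index. For the conjugacy problem this was discovered by D.~Collins and C.~Miller \cite{CM}. For conjugacy separability it was discovered by S.~Chagas and P.~Zalesskii \cite{CZ}, whose example is infinitely generated. Accordingly, a group is called \emph{hereditarily conjugacy separable} when all of its finite index subgroups are conjugacy separable. Finitely presented examples are due to A.~Martino and A.~Minasyan, and the aim of this paper is a simpler proof of their result.

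\begin{thm}[{\cite[Thm.~1.1]{MM}}]\label{thm:main}
Let $m\ge 2$ be an integer. There are a finitely presented group $T$ and a subgroup $S\le T$ of index $m$ such that
\begin{itemize}
\item $T$ is conjugacy separable, but $S$ is not;
\item $T$ embeds in a right angled Artin group;
\item the conjugacy problem is solvable in $T$ and in $S$.
\end{itemize}
\end{thm}

The proof in \cite{MM} starts from a non-(residually finite) extension of a finite group by an arithmetic group $Q$, such as that of P.~Deligne \cite{Del}. It applies Rips's construction to this extension and forms fibre products. Finite presentability then comes from the $1$-$2$-$3$ Theorem \cite{BBMS} and the Borel--Serre theorem that $Q$ is of type $F_3$. Conjugacy separability and the conjugacy problem are handled through separability of, and membership in, the cyclic subgroups of $Q$. The later refinements in \cite{Min-fibre} also rest on fibre products and the $1$-$2$-$3$ Theorem.

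These demands on $Q$ disappear if Rips's construction is performed over a \emph{free} group. Let $G=N\rtimes F$, with projection $\pi:G\to F$, and let $\phi=(\phi_1,\phi_2):W\to F\times F$ be a homomorphism. Set
\begin{equation}\label{eq:T}
T_\phi:=\{(g_1,g_2,w)\in G\times G\times W \mid \pi(g_1)=\phi_1(w),\ \pi(g_2)=\phi_2(w)\}.
\end{equation}
This is the semidirect product $(N\times N)\rtimes W$, in which $W$ acts through $\phi$. In Section \ref{sec:crit} we prove the following criterion.

\begin{thm}\label{thm:crit}
Let $F$ and $W$ be free groups of finite rank, and let $G=N\rtimes F$ be a torsion-free hereditarily conjugacy separable hyperbolic group, with $N$ finitely generated and non-trivial. Then $T_\phi$ is conjugacy separable if and only if $\phi(W)$ is separable in $F\times F$.
\end{thm}

It remains to find a finitely generated separable subgroup of $F\times F$ that has a non-separable subgroup of index $m$. K.~Mihailova's construction \cite{Mih} produces one from any group $P$ as in the next statement.

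\begin{thm}\label{thm:ext}
For each $m\ge 2$ there is a finitely presented group $P$, with a central subgroup $Z$ of order $m$, such that $P/Z$ is residually finite and $P$ is not.
\end{thm}

Such groups are known from the theory of arithmetic groups (see \cite{Del,Hill}). Since we need nothing more from $P/Z$, we can use an HNN-extension of $\SL(3,\Z)$, and Section \ref{sec:ext} gives an elementary proof. Theorem \ref{thm:main} is deduced in Section \ref{sec:ex}, for all $m$ at once. Apart from classical facts, we quote only two results, both also used in \cite{MM}: the version of Rips's construction due to F.~Haglund and D.~Wise, and hereditary conjugacy separability of right angled Artin groups.

Several of the ideas have earlier sources. Finitely presented subgroups of $G\times G\times W$ of this kind were used by M.~Bridson and Miller \cite{BM} to study the isomorphism problem; Bridson \cite{Bri} placed them in right angled Artin groups. Letting a free group act through Mihailova's subgroup goes back to Miller \cite{Miller}, and Theorem \ref{thm:crit} is a profinite counterpart of the orbit decidability criterion of \cite{BMV}. Lemma \ref{lem:double} is a case of a criterion from \cite[Sec.~3]{Min-RAAG}, and Proposition \ref{prop:nec} adapts the idea of \cite[Prop.~7.6]{MM}. The computation in Lemma \ref{lem:SL3} is of a type familiar from work on the congruence subgroup problem \cite{Men}. Non-congruence subgroups of $\SL(2,\Z)$ were used for a related purpose in \cite{Min-double}.

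\section{Preliminaries}

We write $x^g:=g^{-1}xg$, $x^H:=\{x^h\mid h\in H\}$ and $[x,y]:=xyx^{-1}y^{-1}$. The notation $K\lhd_f G$ means that $K$ is a normal subgroup of finite index in $G$. The closure of $X\subseteq G$ is $\bigcap_{K\lhd_f G}XK$. Homomorphisms and group operations are continuous, and a separable subset of a finite index subgroup of $G$ is separable in $G$. A normal subgroup is separable precisely when the quotient is residually finite. By M.~Hall's theorem \cite{Hall}, finitely generated subgroups of free groups are separable.

Given elements $x,y$ of a finitely presented group $H$, \emph{Mal'cev's procedure} runs two searches in parallel. One enumerates the consequences of the relations, looking for $g\in H$ with $x^g=y$. The other looks for a finite quotient of $H$ in which the images of $x$ and $y$ are not conjugate. If $x^H$ is separable in $H$, one of the searches succeeds.

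Hyperbolic groups are finitely presented and have solvable word problem, and their finite index subgroups are hyperbolic. In a torsion-free hyperbolic group, every non-trivial element has infinite cyclic centralizer. See \cite[III.$\Gamma$]{BH} for these facts.

A \emph{right angled Artin group} is given by finitely many generators and relations saying that certain pairs of generators commute. These groups are torsion-free, include the free groups of finite rank, and form a class closed under direct products. A \emph{virtual retract} of a group is a retract of one of its finite index subgroups.

\begin{thm}[{Haglund and Wise \cite[Thm.~10.1 and Secs.~5, 6]{HW}}]\label{thm:HW}
Every finitely presented group is the quotient of a hyperbolic group $G_0$ by a finitely generated normal subgroup, where some finite index subgroup of $G_0$ is a virtual retract of a right angled Artin group.
\end{thm}

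\begin{thm}[{Minasyan \cite[Thm.~1.1, Cor.~2.1]{Min-RAAG}}]\label{thm:Min}
Virtual retracts of right angled Artin groups are hereditarily conjugacy separable.
\end{thm}

\section{Conjugacy separable semidirect products}\label{sec:crit}

In this section $G=N\rtimes F$, $W$ and $\phi$ are as in Theorem \ref{thm:crit}. Put $\Gamma:=G\times G\times W$, $T:=T_\phi$ and $M:=\phi(W)$. If $n\in N\setminus\{1\}$, then a generator of $C_G(n)$ has a non-zero power in $N$. Since $F$ is torsion-free, this gives
\begin{equation}\label{eq:cent}
C_G(n)\le N\quad\text{for all } n\in N\setminus\{1\}.
\end{equation}

\begin{lemma}\label{lem:double}
If $x\in T$ and $C_\Gamma(x)T$ is separable in $\Gamma$, then $x^T$ is separable in $\Gamma$, and hence in $T$.
\end{lemma}

\begin{proof}
Write $x=(x_1,x_2,x_3)$. Let $K=K_1\times K_2\times K_3$, where $K_i$ is a finite index normal subgroup of the $i$-th factor of $\Gamma$. Such subgroups $K$ form a base of neighbourhoods of the identity. The set $x_i^{K_i}$ is a conjugacy class of the finite index subgroup $\langle x_i\rangle K_i$. It is separable, because $G$ and $W$ are hereditarily conjugacy separable. Hence $x^K=\prod_i x_i^{K_i}$ is separable in $\Gamma$, and so is $x^{KT}$, which is a finite union of conjugates of $x^K$.

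Let $y$ lie in the closure of $x^T$. Then $y\in x^{KT}$ for every $K$. In particular $y=x^\gamma$ for some $\gamma\in\Gamma$, and $\gamma\in C_\Gamma(x)KT=C_\Gamma(x)TK$ for every $K$. By the hypothesis, $\gamma\in C_\Gamma(x)T$, so $y\in x^T$.
\end{proof}

Call an element of $T$ \emph{exceptional} if it has the form $(n_1,n_2,1)$ with $n_1,n_2\in N\setminus\{1\}$.

\begin{prop}\label{prop:suff}
Let $x\in T$. If $x$ is not exceptional, or if $M$ is separable in $F\times F$, then $x^T$ is separable in $T$.
\end{prop}

\begin{proof}
The continuous map
\[
\delta:\Gamma\to F\times F,\qquad \delta(g_1,g_2,v):=(\pi(g_1),\pi(g_2))\,\phi(v)^{-1},
\]
has the left cosets of $T$ as its fibres. So $C_\Gamma(x)T=\delta^{-1}(X)$, where $X:=\delta(C_\Gamma(x))$. By Lemma \ref{lem:double} it suffices to show that $X$ is separable. Writing $x=(x_1,x_2,w)$ and $H_i:=\pi(C_G(x_i))$, we have
\[
X=(H_1\times H_2)\,\phi(C_W(w)).
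\]
Each $H_i$ is cyclic or equal to $F$, and is therefore separable in $F$.

Suppose that $w\ne 1$. Then $\langle w\rangle$ has finite index in $C_W(w)$, and $\phi(w)=(\pi(x_1),\pi(x_2))\in H_1\times H_2$. Thus $X$ is a finite union of cosets of $H_1\times H_2$, so it is separable.

Suppose that $w=1$. Then $x_1,x_2\in N$ and $X=(H_1\times H_2)M$. We have $H_i=F$ if $x_i=1$, and $H_i=\{1\}$ otherwise, by \eqref{eq:cent}. If $x$ is exceptional, then $X=M$. If not, then $X$ is one of $F\times F$, $F\times\phi_2(W)$ and $\phi_1(W)\times F$, all of which are separable by Hall's theorem.
\end{proof}

\begin{prop}\label{prop:nec}
If $M$ is not separable in $F\times F$, then $T$ is not conjugacy separable.
\end{prop}

\begin{proof}
Take $(u_1,u_2)\notin M$ in the closure of $M$, and take $n\in N\setminus\{1\}$. Consider the elements $x:=(n,n,1)$ and $y:=(n^{u_1},n^{u_2},1)$ of $T$. If $(g_1,g_2,w)\in T$ conjugated $x$ to $y$, then \eqref{eq:cent} would give $g_iu_i^{-1}\in N$. Then $(u_1,u_2)=\phi(w)\in M$, which is false.

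Now let $\alpha$ be a homomorphism from $T$ onto a finite group. As $N$ is finitely generated, it has a characteristic subgroup $L$ of finite index with $L\times L\times\{1\}\le\ker\alpha$. Let $K\lhd_f F$ be the kernel of the action of $F$ on $N/L$. By the choice of $(u_1,u_2)$, there is $w\in W$ with $\phi_i(w)\in Ku_i$ for $i=1,2$. Then $n^{\phi_i(w)}\in n^{u_i}L$, so the image of $(\phi_1(w),\phi_2(w),w)\in T$ conjugates $\alpha(x)$ to $\alpha(y)$.
\end{proof}

Propositions \ref{prop:suff} and \ref{prop:nec} together prove Theorem \ref{thm:crit}.

\section{Constructing non-residually finite extensions}\label{sec:ext}

Fix $m\ge 2$ and a cyclic group $Z=\langle z\rangle$ of order $m$. The group $\Lambda:=\SL(3,\Z)$ is residually finite and finitely presented \cite[\S 10]{Milnor}. For $i\ne j$, let $e_{ij}\in\Lambda$ be the elementary matrix with $1$ in position $(i,j)$.

Regard $\SL(2,\Z)$ as the upper left block of $\Lambda$. Let $B\le\SL(2,\Z)$ consist of the matrices with even off-diagonal entries and with diagonal entries congruent to $1$ modulo $4$. It is separable in $\Lambda$, because any failure of its defining conditions is visible modulo some integer. By Sanov's theorem \cite{San}, $B$ is freely generated by $a:=e_{12}^2$ and $b:=e_{21}^2$. Let $\chi:B\to\Z$ be the exponent sum of $a$.

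\begin{lemma}\label{lem:SL3}
If $K\lhd_f\Lambda$, then $\chi(B\cap K)\not\subseteq m^4\Z$.
\end{lemma}

\begin{proof}
Put $n:=4m^4|\Lambda:K|$, so that $e_{ij}^n\in K$ for all $i\neq j$. By the Chinese Remainder Theorem there is an integer $u$, coprime to $n$, with $u\equiv m+1\pmod{m^4}$. Changing its sign if necessary, we get
\[
u\equiv 1\pmod 4,\qquad u^2-1\equiv m(m+2)\not\equiv 0\pmod{m^4}.
\]
Since $u$ is coprime to $2n$, we can solve $us-rn=1$ with $r$ even. Then $s\equiv1\pmod 4$, so $h:=\left(\begin{smallmatrix}u&r\\ n&s\end{smallmatrix}\right)$ belongs to $B$. Matrix multiplication gives
\[
he_{13}h^{-1}=e_{13}^u\,e_{23}^n,\qquad he_{32}h^{-1}=e_{31}^{-n}\,e_{32}^u,\qquad [e_{13}^i,e_{32}^j]=e_{12}^{ij}\quad(i,j\in\Z).
\]
Therefore, modulo $K$,
\[
he_{12}h^{-1}=[he_{13}h^{-1},he_{32}h^{-1}]\equiv[e_{13}^u,e_{32}^u]=e_{12}^{u^2}.
\]
Squaring, we see that $a^{u^2}ha^{-1}h^{-1}\in B\cap K$. The value of $\chi$ on this element is $u^2-1\notin m^4\Z$.
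\end{proof}

\begin{lemma}\label{lem:D}
There are a finitely generated separable subgroup $D\le\Lambda$ and a homomorphism $\theta:D\to Z$ that is non-trivial on $D\cap K$ for every $K\lhd_f\Lambda$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:SL3}, there is a largest $k\in\{1,m,m^2,\dots\}$ such that $\chi(B\cap K_0)\subseteq k\Z$ for some $K_0\lhd_f\Lambda$. The subgroup $D:=\chi^{-1}(k\Z)$ has finite index in $B$, so it is finitely generated. It contains $B\cap K_0$, so $D=B\cap DK_0$ is separable in $\Lambda$. Define $\theta(d):=z^{\chi(d)/k}$. If $\theta$ were trivial on $D\cap K$, then $\chi(B\cap K_0\cap K)\subseteq km\Z$, contrary to the choice of $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
The map $(d,c)\mapsto(d,\theta(d)c)$ is an automorphism of the subgroup $D\times Z$ of $\Lambda\times Z$. Form the corresponding HNN-extension
\[
P:=\langle\, \Lambda\times Z,\ t\mid z^t=z,\ \ d^t=d\,\theta(d)\ \ (d\in D)\,\rangle .
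\]
It contains $Z$ as a central subgroup, and it is finitely presented because $D$ is finitely generated.

Let $K\lhd_f P$. By Lemma \ref{lem:D} there is $d\in D\cap K$ with $\theta(d)\neq1$, and $\theta(d)=d^{-1}d^t\in K$. So no finite quotient of $P$ is faithful on the finite group $Z$, and $P$ is not residually finite.

The quotient $P/Z=\langle\Lambda,t\mid d^t=d\ (d\in D)\rangle$ is residually finite by a standard argument. It retracts onto $\Lambda$, so non-trivial elements of $\Lambda$ survive in finite quotients. An element outside $\Lambda$ is given by a reduced word $g_0t^{\pm1}g_1\cdots t^{\pm1}g_l$, with $l\ge1$ and $g_i\in\Lambda$. As $D$ is separable, there is $K\lhd_f\Lambda$ such that $g_i\notin DK$ whenever $g_i\notin D$. The word remains reduced in the quotient $\langle\Lambda/K,t\mid d^t=d\ (d\in DK/K)\rangle$, so it is non-trivial there by Britton's Lemma. This quotient is an HNN-extension of a finite group, hence virtually free and residually finite.
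\end{proof}

\section{Finitely presented examples}\label{sec:ex}

Two short lemmas precede the main construction.

\begin{lemma}\label{lem:G}
For every $d\ge 2$ there is a group $G=N\rtimes F$ that satisfies the hypotheses of Theorem \ref{thm:crit}, embeds in a right angled Artin group, and has $F$ of rank at least $d$.
\end{lemma}

\begin{proof}
Let $F_d$ be free of rank $d$. Apply Theorem \ref{thm:HW} to $F_d\times\Z$ and project to $F_d$. This gives an epimorphism $G_0\to F_d$ whose kernel is finitely generated and infinite. Let $G\le G_0$ be a finite index subgroup that is a virtual retract of a right angled Artin group. It is torsion-free, hyperbolic and, by Theorem \ref{thm:Min}, hereditarily conjugacy separable. Its image $F$ has finite index in $F_d$, so it is free of finite rank at least $d$. The kernel $N$ of $G\to F$ is again finitely generated and infinite, and the extension splits because $F$ is free.
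\end{proof}

\begin{lemma}\label{lem:fp}
In the setting of Theorem \ref{thm:crit}, suppose that $W=F*V$, where $V$ is free with basis $v_1,\dots,v_l$, and that $\phi(f)=(f,f)$ for all $f\in F$. Then $T_\phi$ is finitely presented.
\end{lemma}

\begin{proof}
For $i=1,2$ let $G_i=N_i\rtimes F$ be a copy of $G$, and let $X_i$ be a finite generating set of $N_i$. The group $(G_1*_FG_2)*V$ is finitely presented. So is its quotient $E$ by the relations
\[
[x_1,x_2]=1,\qquad x_i^{v_j}=x_i^{\phi_i(v_j)}\qquad(x_i\in X_i,\ i=1,2,\ 1\le j\le l).
\]
These relations hold in $T_\phi=(N_1\times N_2)\rtimes W$, so there is a natural epimorphism $E\to T_\phi$. The image of $N_i$ in $E$ is normalized by $F$, hence by each $v_j$, and the images of $N_1$ and $N_2$ commute. Thus every element of $E$ can be written as $n_1n_2w$, with $n_i\in N_i$ and $w\in W$. Such a product is trivial in $T_\phi$ only if all three factors are trivial. Hence $E\cong T_\phi$.
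\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $P$ and $Z$ from Theorem \ref{thm:ext}. By Lemma \ref{lem:G}, choose $G=N\rtimes F$ so that there is an epimorphism $\psi:F\to P$. Consider the subgroups
\[
M:=\{(f_1,f_2)\mid\psi(f_1^{-1}f_2)\in Z\},\qquad M':=\{(f_1,f_2)\mid\psi(f_1^{-1}f_2)=1\}
\]
of $F\times F$. Since $Z$ is central, $(f_1,f_2)\mapsto\psi(f_1^{-1}f_2)$ is an epimorphism $M\to Z$ with kernel $M'$.

The group $P/Z$ is residually finite, so $R:=\psi^{-1}(Z)$ is separable in $F$. Hence $M$, the preimage of $R$ under the continuous map $(f_1,f_2)\mapsto f_1^{-1}f_2$, is separable in $F\times F$. In contrast, $M'$ is not separable: its preimage under $f\mapsto(1,f)$ is $\ker\psi$, and $P$ is not residually finite.

As $P/Z$ is finitely presented, $R$ is the normal closure in $F$ of finitely many elements $r_1,\dots,r_l$. So $M$ is generated by the diagonal and the pairs $(1,r_j)$. Let $V$ be free on $v_1,\dots,v_l$, put $W:=F*V$, and define $\phi:W\to F\times F$ by
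\[
\phi(f):=(f,f)\quad(f\in F),\qquad\phi(v_j):=(1,r_j).
\]
Then $\phi(W)=M$. The subgroup $W':=\phi^{-1}(M')$ has index $m$ in $W$, so it is free of finite rank. Let $\phi'$ be the restriction of $\phi$ to $W'$, and set
\[
T:=T_\phi,\qquad S:=T_{\phi'}.
\]

The group $S$ is the kernel of the epimorphism $T\to W\to M\to Z$, so $|T:S|=m$. By Lemma \ref{lem:fp}, $T$ is finitely presented, and hence so is $S$. By Theorem \ref{thm:crit}, $T$ is conjugacy separable and $S$ is not. If $G$ embeds in the right angled Artin group $A$, then $T$ embeds in the right angled Artin group $A\times A\times W$.

Mal'cev's procedure solves the conjugacy problem in $T$. To solve it in $S$, let $x,y\in S$ be given. Using the word problems of $G$ and $W$, decide whether $x$ is exceptional. If it is not, then $x^S$ is separable in $S$ by Proposition \ref{prop:suff}, applied to $\phi'$. So Mal'cev's procedure in $S$ decides whether $y\in x^S$.

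If $x$ is exceptional, then \eqref{eq:cent} shows that every $(g_1,g_2,w)\in C_T(x)$ has $g_1,g_2\in N$, and thus $\phi(w)=1$. Hence $C_T(x)\le S$. Run Mal'cev's procedure in $T$. Either it shows that $y\notin x^T$, and then $y\notin x^S$, or it finds $g\in T$ with $x^g=y$. In the second case the elements of $T$ conjugating $x$ to $y$ form the coset $C_T(x)g\subseteq Sg$. So $y\in x^S$ if and only if $g\in S$, which we decide by computing the image of $g$ in the finite group $Z$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBMS} G. Baumslag, M.R. Bridson, C.F. Miller III, H. Short, \emph{Fibre products, non-positive curvature, and decision problems}, Comment. Math. Helv. 75 (2000), 457--477.

\bibitem{BMV} O. Bogopolski, A. Martino, E. Ventura, \emph{Orbit decidability and the conjugacy problem for some extensions of groups}, Trans. Amer. Math. Soc. 362 (2010), 2003--2036.

\bibitem{Bri} M.R. Bridson, \emph{On the subgroups of right-angled Artin groups and mapping class groups}, Math. Res. Lett. 20 (2013), 203--212.

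\bibitem{BH} M.R. Bridson, A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{BM} M.R. Bridson, C.F. Miller III, \emph{Recognition of subgroups of direct products of hyperbolic groups}, Proc. Amer. Math. Soc. 132 (2004), 59--65.

\bibitem{CZ} S.C. Chagas, P.A. Zalesskii, \emph{Finite index subgroups of conjugacy separable groups}, Forum Math. 21 (2009), 347--353.

\bibitem{CM} D.J. Collins, C.F. Miller III, \emph{The conjugacy problem and subgroups of finite index}, Proc. London Math. Soc. (3) 34 (1977), 535--556.

\bibitem{Del} P. Deligne, \emph{Extensions centrales non r\'esiduellement finies de groupes arithm\'etiques}, C. R. Acad. Sci. Paris S\'er. A-B 287 (1978), A203--A208.

\bibitem{HW} F. Haglund, D.T. Wise, \emph{Special cube complexes}, Geom. Funct. Anal. 17 (2008), 1551--1620.

\bibitem{Hall} M. Hall, Jr., \emph{Coset representations in free groups}, Trans. Amer. Math. Soc. 67 (1949), 421--432.

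\bibitem{Hill} R.M. Hill, \emph{Non-residually finite extensions of arithmetic groups}, arXiv:1807.11449.

\bibitem{Mal} A.I. Mal'cev, \emph{On homomorphisms onto finite groups}, Uchen. Zap. Ivanov. Gos. Ped. Inst. 18 (1958), 49--60.

\bibitem{MM} A. Martino, A. Minasyan, \emph{Conjugacy in normal subgroups of hyperbolic groups}, Forum Math. 24 (2012); arXiv:0906.1606.

\bibitem{Men} J. Mennicke, \emph{Finite factor groups of the unimodular group}, Ann. of Math. (2) 81 (1965), 31--37.

\bibitem{Mih} K.A. Mihailova, \emph{The occurrence problem for direct products of groups}, Dokl. Akad. Nauk SSSR 119 (1958), 1103--1105.

\bibitem{Miller} C.F. Miller III, \emph{On group-theoretic decision problems and their classification}, Ann. of Math. Studies 68, Princeton Univ. Press, 1971.

\bibitem{Milnor} J. Milnor, \emph{Introduction to algebraic $K$-theory}, Ann. of Math. Studies 72, Princeton Univ. Press, 1971.

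\bibitem{Min-RAAG} A. Minasyan, \emph{Hereditary conjugacy separability of right angled Artin groups and its applications}, Groups Geom. Dyn. 6 (2012), 335--388.

\bibitem{Min-fibre} A. Minasyan, \emph{On conjugacy separability of fibre products}, Proc. Lond. Math. Soc. (3) 115 (2017), 1170--1206.

\bibitem{Min-double} A. Minasyan, \emph{On double coset separability and the Wilson--Zalesskii property}, arXiv:2208.04058.

\bibitem{San} I.N. Sanov, \emph{A property of a representation of a free group}, Dokl. Akad. Nauk SSSR 57 (1947), 657--659.

\end{thebibliography}

\end{document}
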